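\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
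\newcommand{\gc}{\gamma_{\mathbb C}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Normal approximation from mixing]{High-dimensional normal approximations for sums of mixing Markov chains, with applications to Langevin algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_k)$ be a stationary Markov chain with mixing time $\ell$, whose invariant distribution on $\R^d$ satisfies a Poincar\'e inequality. We prove that the standardized sum $W_n$ of $n$ consecutive states satisfies
\[
 \mathcal W_2(W_n,\gamma)+\sup_{A\text{ convex}}|\PP(W_n\in A)-\gamma(A)|\le C\kappa^{3/2}\sqrt{\frac{d\ell}{n}}\,\log n,
\]
where $\gamma$ is the standard normal distribution and $\kappa$ is a nondegeneracy parameter, which we bound explicitly for reversible chains. Thus about $d$ mixing times suffice for joint normality. The Wasserstein bound is optimal in $d$, $\ell$ and $n$ up to logarithmic factors, and no contraction or smoothness of the transition kernel is needed. For the Metropolis-adjusted Langevin algorithm, under a log-Sobolev inequality and a Hessian bound but without convexity, the error is $d^{3/4}n^{-1/2}$ up to logarithmic factors. The proof combines a concentration argument for the Laplace transform on $\CC^d$ with a bound on the mixed third moments of arbitrarily coupled random vectors.
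\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

A Markov chain Monte Carlo run of length $n$ with mixing time $\ell$ is commonly regarded as being worth $n/\ell$ independent draws. For independent draws from a distribution on $\R^d$ satisfying a Poincar\'e inequality, the sample mean is approximately normal as soon as the number of draws is large compared with $d$. The purpose of this paper is to show that the same threshold holds for Markov chains, up to logarithmic factors. The difficulty is that the Poincar\'e inequality concerns one state at a time. A sum of dependent states need not inherit it, and moment assumptions alone lead to the threshold $d^2$.

\subsection{Langevin Markov chains}

Let $\pi(\dif x)\propto e^{-U(x)}\dif x$ be a probability measure on $\R^d$ with mean $m_\pi$. It is reversible for the diffusion
\begin{equation}\label{SDE}
 \dif\mathsf X_t=-\nabla U(\mathsf X_t)\,\dif t+\sqrt2\,\dif B_t .
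\end{equation}
The unadjusted Langevin algorithm (ULA) with step size $\eta$ is the recursion
\begin{equation}\label{ULA}
 X_{k+1}=X_k-\eta\nabla U(X_k)+\sqrt{2\eta}\,\xi_{k+1},
\end{equation}
driven by independent standard normal vectors $\xi_k$. Its invariant distribution $\pi_\eta$ usually differs from $\pi$. The Metropolis-adjusted Langevin algorithm (MALA) treats \eqref{ULA} as a proposal, with density $q(x,y)$, and accepts it with probability $1\wedge\{\pi(y)q(y,x)/(\pi(x)q(x,y))\}$. It is reversible with respect to $\pi$; see \citet{RT}.

Our starting point is the work of \citet{SSW}. For stationary ULA with a strongly convex potential whose derivatives of orders two to five are bounded, they estimated the $\mathcal W_1$ distance between the normalized sum, centered at $m_\pi$, and its normal limit by a multiple of
\begin{equation}\label{SSWbound}
 \frac{d^2}{\sqrt{n\eta}}+\frac{d^3\log(end)}{\sqrt n}+\sqrt\eta\,d^2+\sqrt{n\eta^3}\,d^{5/2}.
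\end{equation}
This is small only if $n\gg d^{17/2}$, and its best rate in $n$ is $n^{-1/4}$. Their argument rests on the pathwise contraction of \eqref{ULA}, which is lost when $U$ is nonconvex or when an accept--reject step is added. They also record that the chain is $\beta$-mixing, but that the normal approximations known under mixing have constants depending on $d$ and $\eta$.

We work directly with mixing. For a Markov kernel $P$ with invariant distribution $\pi$ on a Polish space $\mathcal X$, put
\[
 \beta_P(k)=\int_{\mathcal X}\|P^k(x,\cdot)-\pi\|_{\TV}\,\pi(\dif x).
\]
This is nonincreasing in $k$. It measures mixing from a typical starting point, and it can be small even if the chain is not geometrically ergodic.

\subsection{High-dimensional normal approximation}

Let $(X_k)_{k\ge0}$ be the stationary chain with kernel $P$, let $g:\mathcal X\to\R^d$ satisfy $\E g(X_0)=0$, and define
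\begin{equation}\label{Wn}
 S_n=\sum_{k=0}^{n-1}g(X_k),\qquad W_n=\Cov(S_n)^{-1/2}S_n .
\end{equation}
We measure the error in the Wasserstein distance $\mathcal W_2$ and in the convex distance
\[
 \mathcal D(W_n,\gamma)=\sup_{A\text{ convex Borel}}|\PP(W_n\in A)-\gamma(A)|,
\]
which controls the coverage of convex confidence regions.

For independent isotropic summands of norm $O(\sqrt d)$, \citet{Bentkus} gives $\mathcal D\le Cd^{7/4}/\sqrt n$ and \citet{Bonis} gives $\mathcal W_2\le Cd/\sqrt n$. The latter order cannot be improved in this class \citep{Zhai}. Under bounds on coordinate moments, the worst case of $\mathcal D$ is also linear in $d$ \citep{Zhilova}. A Poincar\'e inequality changes the picture: \citet{CFP} proved that it implies $\mathcal W_2\le C\sqrt{d/n}$. Their proof averages the Stein kernels of the summands and relies on independence.

For Markov chains, \citet{Srikant} and \citet{ZX} obtained multivariate Wasserstein rates. The second paper reaches $n^{-1/2}$ in $\mathcal W_1$ and leaves the sharp dependence on $d$ as a question. \citet{PYZ} proved Gaussian approximations with explicit polynomial dependence on $d$ under drift and minorization conditions, and \citet{WLKR} studied the Kolmogorov distance for martingales generated by a chain with a spectral gap. We know of no bound of order $\sqrt{d/n}$, in $\mathcal W_1$, $\mathcal W_2$ or $\mathcal D$, for a general class of mixing chains or for MALA.

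\subsection{Main results}

Let $\nu$ be the distribution of $g(X_0)$, and let $n\ge3$.

\begin{assumption}\label{Ass}
There are an integer $\ell\ge1$ and a number $\kappa\ge1$ such that:

(i) $\Var_\nu(f)\le\int|\nabla f|^2\dif\nu$ for all smooth $f\in L^2(\nu)$;

(ii) $\beta_P(\ell)\le n^{-5}$;

(iii) for all $\theta\in\R^d$ and all measurable $f,h:\mathcal X\to\CC$ with $|f|,|h|\le1$,
\[
 \big|\E\big[f(X_0)\,e^{\ii\langle\theta,S_\ell\rangle/\ell}\,h(X_\ell)\big]\big|\le1-\kappa^{-1}(|\theta|^2\wedge1)+n^{-3}.
\]
\end{assumption}

The constant $1$ in (i) only fixes the scale of $g$. Condition (i) holds, after scaling, for every Lipschitz observable of a target with a Poincar\'e inequality, and $d$ is then the dimension of the observable. Condition (iii) is a conditional Cram\'er condition in the spirit of \citet{GH}. It involves one direction at a time.

\begin{theorem}\label{main}
Suppose that Assumption~\ref{Ass} holds, and put
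\[
 \e=\kappa^{3/2}\sqrt{\frac{d\ell}{n}}\,\log n .
\]
There are absolute constants $c,C>0$ such that, if $\e\le c$, then $\Cov(S_n)\succeq\frac{n\ell}{12\kappa}I_d$ and
\begin{equation}\label{mainbound}
 \mathcal W_2(W_n,\gamma)+\mathcal D(W_n,\gamma)\le C\e .
\end{equation}
Moreover, for every $K\ge1$ there is a coupling of $W_n$ and $Z\sim\gamma$ such that
\begin{equation}\label{coupling}
 \PP\big(|W_n-Z|>n^{-K}\big)\le C_K\,\e ,
\end{equation}
where $C_K$ depends only on $K$.
\end{theorem}

Inequality \eqref{coupling} is a total variation bound at any polynomially small resolution. For reversible chains, condition (iii) follows from a property of the target and a bound on the size of a single step. Write $\widehat\nu$ for the characteristic function of $\nu$.

\begin{proposition}\label{rev}
Let $P$ be reversible, and let Assumption~\ref{Ass} (i), (ii) hold with $\ell\ge3$. Suppose that $\Cov(g(X_0),g(X_1))\succeq0$ and that, for some $s\in(0,1]$ and $\Delta>0$,
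\[
 1-|\widehat\nu(t)|^2\ge s(|t|^2\wedge1)\quad(t\in\R^d),\qquad \Cov\big(g(X_1)-g(X_0)\big)\preceq\Delta I_d .
\]
Then Assumption~\ref{Ass} (iii) holds with $\kappa=Cs^{-2}(1+\ell\Delta)$.
\end{proposition}

The sign condition holds for every lazy reversible chain. The product $\ell\Delta$ is a condition number: it compares the mixing time with the time $1/\Delta$ that a linear functional needs in order to move a unit distance. For log-concave targets the assumptions on $\nu$ can be dropped.

\begin{corollary}\label{logconcave}
Let $P$ be any kernel that is reversible with respect to a log-concave density $\pi$ on $\R^d$, and let $g(x)=x-m_\pi$. Suppose that $\beta_P(\ell)\le n^{-5}$ for some $\ell\ge3$, and that $\Cov(X_0,X_1)\succeq(1-\Delta)\Cov(X_0)$ for some $\Delta\in(0,1]$. Then \eqref{mainbound} and \eqref{coupling} hold with
\[
 \e=(1+\ell\Delta)^{3/2}\sqrt{\frac{d\ell}n}\,\log^4n,
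\]
provided that $\e\le c$.
\end{corollary}

\begin{proof}
An invertible linear change of $g$ multiplies $W_n$ by an orthogonal matrix. By \citet{Klartag}, an isotropic log-concave density has Poincar\'e constant at most $C\log(2d)$. We may therefore assume that (i) holds and that $\nu$ has covariance $\sigma^2I_d$, where $c/\log(2d)\le\sigma^2\le1$. A symmetric log-concave variable $D$ of variance $2$ has density at least $c$ on $[-c,c]$, so $\E(1-\cos\tau D)\ge c(\tau^2\wedge1)$. Applied to the symmetrized marginals of $\nu$, this gives $s\ge c\sigma^2$. Proposition~\ref{rev} yields $\kappa\le C(1+\ell\Delta)\log^2(2d)$, and $d\le n$ when $\e\le c$.
\end{proof}

We now return to the Langevin algorithms.

\begin{theorem}\label{Langevin}
Let $U\in\mathcal C^2(\R^d)$ satisfy $\|\nabla^2U\|_{\op}\le\beta$, and let $\alpha>0$. Consider one of the following stationary chains.

(a) MALA with $0<\eta\le(50\beta\sqrt d\log n)^{-1}$, where $\pi$ satisfies the log-Sobolev inequality $\operatorname{Ent}_\pi(f^2)\le\frac2\alpha\int|\nabla f|^2\dif\pi$.

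(b) ULA with $0<\eta\le1/\beta$, where $\nabla^2U\succeq\alpha I_d$.

\noindent Let $g(x)=x-\E X_0$. Then \eqref{mainbound} and \eqref{coupling} hold with
\[
 \e=\Big(\frac\beta\alpha\Big)^3\sqrt{\frac d{\alpha n\eta}}\,\log^3n,
\]
provided that $\e\le c$. With the largest step size allowed in (a),
\begin{equation}\label{MALArate}
 \e\le C\Big(\frac\beta\alpha\log n\Big)^{7/2}\,\frac{d^{3/4}}{\sqrt n}.
\end{equation}
\end{theorem}

In case (a) the sum is centered at the true mean $m_\pi$, and $U$ need not be convex. Up to logarithms, \eqref{MALArate} has the rate $n^{-1/2}$ and is small once $n\gg d^{3/2}$. The corresponding figures for \eqref{SSWbound} are $n^{-1/4}$ and $d^{17/2}$.

Theorem~\ref{main} is proved in Section~\ref{S3}, in three steps. First, we write the Laplace transform of a random vector as $\exp\{z\cdot z/2+R(z)\}$. A localized $\chi^2$ distance to $\gamma$ is then essentially the mean square of $e^R-1$ under a complex Gaussian measure. At the relevant points $z$ the function $R$ can be as large as $\sqrt{d^3\ell/n}$, so pointwise bounds are of no use. Its Hessian, however, is uniformly small, and concentration of measure reduces the problem to a mean square estimate of $R$ and $\nabla R$.

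Second, this mean square is governed by the Hilbert--Schmidt norms of the cumulant tensors. The third cumulant is the critical one. We bound it by an inequality that uses only the marginal distributions of three random vectors, whatever their coupling. This is why the transition mechanism plays no role.

Third, mixing allows us to replace the block sums by a $1$-dependent sequence, whose Laplace transform has no zeros in a ball of radius independent of $d$.

\begin{remark}
(1) Section~\ref{S2} shows that the factor $\sqrt{d\ell/n}$ in the $\mathcal W_2$ bound is optimal up to logarithms. We do not claim that the powers of $\kappa$ and $\log n$ are optimal, nor that $d^{3/2}$ is the exact threshold for MALA.

(2) If the initial distribution is within total variation distance $\delta$ of stationarity, for instance after a burn-in, then the bounds for $\mathcal D$ and in \eqref{coupling} increase by at most $\delta$, with the normalization kept as in the stationary case.

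(3) We normalize by the exact covariance, whereas \eqref{SSWbound} uses the asymptotic covariance of \eqref{SDE}. In case (b), centering at $m_\pi$ adds a term $C_{\alpha,\beta}\sqrt{dn\eta^3}$. This follows from the lower bound on $\Cov(S_n)$ and the estimate $\mathcal W_2(\pi_\eta,\pi)\le6\eta\beta\sqrt{d/\alpha}$ of \citet[Theorem~1]{PW}.
\end{remark}

\subsection{Notations}

The letters $c,C$ denote positive absolute constants that may change from line to line. We write $|\cdot|$ for the Euclidean norm on $\R^d$ or $\CC^d$, and $z\cdot w=\sum_jz_jw_j$, without conjugation. For a random vector $Y$, put $\|Y\|_q=(\E|Y|^q)^{1/q}$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_{\op}$ and $\|\cdot\|_{\HS}$. The distance $\mathcal W_q$ is the infimum of $\|Y-Y'\|_q$ over couplings, $\|\mu-\mu'\|_{\TV}=\sup_A|\mu(A)-\mu'(A)|$, and $\KL$ is relative entropy.

Let $\phi$ be the density of $\gamma$. Let $\lambda$ be the multiple of Lebesgue measure on $\CC^d$ for which $\gc(\dif z)=e^{-|z|^2}\lambda(\dif z)$ is a probability measure. For holomorphic functions, $\nabla$ denotes the complex gradient. Finally, $\|\cdot\|_{\mathbb S}$ is the $L^2$ norm under the uniform probability measure on the unit sphere of $\CC^d$.

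Section~\ref{S2} treats a simple chain that shows the sharpness of Theorem~\ref{main}. Section~\ref{S3} proves that theorem, and Section~\ref{S4} proves Proposition~\ref{rev} and Theorem~\ref{Langevin}. Appendix~\ref{App} contains the proof of a matrix moment inequality.

\section{A Warm-up--The resampling chain}\label{S2}

Let $\pi$ be the distribution on $\R^d$ with independent coordinates distributed as $(E-1)/2$, where $E$ is standard exponential, and let $g(x)=x$. At each step the chain draws a fresh sample from $\pi$ with probability $p\le1/2$, and otherwise stays where it is.

\begin{theorem}\label{sharp}
If $np\ge Cd\log^6n$, then
\[
 c\sqrt{\frac d{np}}\le\mathcal W_2(W_n,\gamma)\le C\sqrt{\frac d{np}}\,\log^3n .
\]
\end{theorem}

\begin{proof}
The exponential distribution has Poincar\'e constant $4$, so Assumption~\ref{Ass} (i) holds. Since $\beta_P(k)\le(1-p)^k$, we may take $\ell=\lceil5p^{-1}\log n\rceil$. Also $|\widehat\nu(t)|^2\le(1+|t|^2/4)^{-1}$. Proposition~\ref{rev} applies with $s=1/5$ and $\Delta=p$, and gives $\kappa\le C\log n$. The upper bound follows from Theorem~\ref{main}.

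For the lower bound, let $S$ be twice one coordinate of $S_n$. A set of times shares the same sample with probability $(1-p)^{\max-\min}$. Hence
\[
 \E S^2=\sum_{k,k'}(1-p)^{|k-k'|}\asymp\frac np,\qquad
 \E S^3=2\sum_{k_1,k_2,k_3}(1-p)^{\max k_i-\min k_i}\asymp\frac n{p^2}.
\]
Let $T_j$ be the lengths of the successive constant runs. The inequality $\PP(A\cap A')\le\sqrt{\PP(A)\PP(A')}$ gives
\[
 \E S^4\le9\,\E\Big(\sum_jT_j^2\Big)^2\le9\Big(\sum_{k,k'}(1-p)^{|k-k'|/2}\Big)^2\le C\frac{n^2}{p^2}.
\]
As $\Cov(S_n)$ is a multiple of $I_d$, each coordinate $w$ of $W_n$ satisfies $\E w^3\ge c/\sqrt{np}$ and $\E w^4\le C$. For any coupling of $w$ with a standard normal variable $z$, the Cauchy--Schwarz inequality yields $\E w^3=\E(w^3-z^3)\le C\|w-z\|_2$. Squaring and summing over the coordinates finishes the proof.
\end{proof}

\section{The complex Fourier method and Proof of Theorem \ref{main}}\label{S3}

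Subsection~\ref{s31} gives a general criterion for normal approximation. Subsection~\ref{s32} bounds mixed third moments, and Subsection~\ref{s33} estimates the Laplace transform of the block sums. These results are combined in Subsection~\ref{s34}.

\subsection{A criterion for normal approximation}\label{s31}

We use a localized form of the isometry of \citet{Bargmann}; see \citet{BCG} for related Fourier arguments for the $\chi^2$ distance. We combine it with second-order concentration, as in \citet{AW}. Throughout, $z=a+\ii b$ with $a,b\in\R^d$.

\begin{theorem}\label{criterion}
There are absolute constants $c_1>0$ and $C_1\ge2$ with the following property. Let $0<\epsilon\le c_1$ and $r^2\ge C_1(d+\log(1/\epsilon))$. Let $\Omega\subset\CC^d$ be a bounded open convex set containing $\{|z|\le r\}$. Let $W$ be a random vector with a density $p$, and suppose that on $\Omega$ its Laplace transform exists and has the form
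\[
 L(z):=\E e^{z\cdot W}=\exp\{z\cdot z/2+R(z)\},
\]
where $R$ is holomorphic and $R(0)=0$. Assume that
\begin{gather}
 \int_{|z|\le r}\big(|R|^2+|\nabla R|^2\big)\dif\gc\le\epsilon^2,\label{H1}\\
 \sup_\Omega\|\nabla^2R\|_{\op}\le\epsilon,\label{H2}\\
 \int_{|a|\le r,\ z\notin\Omega}|L(z)|^2\lambda(\dif z)\le\epsilon^2.\label{H3}
\end{gather}
Then the distribution of $W$ is within $C\epsilon$ of $\gamma$, both in total variation and in $\mathcal W_2$.
\end{theorem}

\begin{proof}
For large $C_1$, both $\gamma$ and $\gc$ give mass at most $\epsilon^2\le1/2$ to the complement of the ball of radius $r$.

\textbf{Step 1: concentration of $R$.} Let $\mu$ be $\gc$ conditioned on $\Omega$, and take norms in $L^q(\mu)$. Since $\Omega$ is convex, $\mu$ satisfies a log-Sobolev inequality with an absolute constant \citep{BGL}. By \citet{AS}, every real Lipschitz function $F$ therefore satisfies
\begin{equation}\label{AidaS}
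 \|F-\mu(F)\|_q\le C\sqrt q\,\|\nabla F\|_q,\qquad q\ge2,
\end{equation}
where the gradient is the real one. The ball $\{|z|\le r\}$ has $\mu$-measure at least $1/2$, so
\begin{equation}\label{meanF}
 |\mu(F)|\le\sqrt2\big(\|F\mathbf 1_{|z|\le r}\|_2+\|F-\mu(F)\|_2\big).
\end{equation}
By \eqref{H2}, the function $|\nabla R|$ is $\epsilon$-Lipschitz on $\Omega$. Thus \eqref{H1}, \eqref{AidaS} and \eqref{meanF} give $\|\nabla R\|_q\le C\epsilon\sqrt q$. The real gradients of $\operatorname{Re}R$ and $\operatorname{Im}R$ have length $|\nabla R|$, so a second application gives $\|R\|_q\le C\epsilon q$. For small $c_1$ it follows that
\begin{equation}\label{expR}
 \|e^R-1\|_2\le\sum_{j\ge1}\frac{(2C\epsilon j)^j}{j!}\le C\epsilon .
\end{equation}

\textbf{Step 2: a local $\chi^2$ bound.} Let $Z\sim\gamma$. Apply Plancherel's theorem in $b$ to $(p(x)-\phi(x))e^{a\cdot x}$, and then integrate in $a$ using $2a\cdot x-2|a|^2=|x|^2/2-|2a-x|^2/2$. This gives
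\[
 \int_{|a|\le r}\big|L(z)-e^{z\cdot z/2}\big|^2e^{-2|a|^2}\lambda(\dif z)
 =\int_{\R^d}\frac{(p(x)-\phi(x))^2}{\phi(x)}\,\PP(|x+Z|\le2r)\,\dif x .
\]
Note that $|e^{z\cdot z/2}|^2e^{-2|a|^2}=e^{-|z|^2}$. The contribution of $\Omega$ to the left side is thus at most $C\epsilon^2$, by \eqref{expR}. By \eqref{H3}, that of $\Omega^c$ is at most $2\epsilon^2+2\gc(\Omega^c)\le4\epsilon^2$. Therefore
\begin{equation}\label{chi}
 \int_{|x|\le r}\frac{(p-\phi)^2}{\phi}\,\dif x\le C\epsilon^2 .
\end{equation}

\textbf{Step 3: the tails.} The mean value property and \eqref{H1} give $|\nabla R(0)|\le\sqrt2\epsilon$. Together with \eqref{H2}, this implies
\begin{equation}\label{realL}
 L(a)\le e^{|a|^2+1},\qquad a\in\Omega\cap\R^d .
\end{equation}
Take a $1/2$-net of the unit sphere with at most $5^d$ points, and apply Markov's inequality with $|a|=r/4$. We obtain $\PP(|W|>t)\le5^de^{1-rt/16}$ for $t\ge r$. For large $C_1$, it follows that
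\[
 \E\big[(|W|^2+d)\mathbf 1_{|W|>r}\big]\le\epsilon^2 .
\]
Let $W'$ equal $W$ when $|W|\le r$, and an independent standard normal vector otherwise. Then $\PP(W\ne W')\le\epsilon^2$ and $\|W-W'\|_2\le\epsilon$. The density of $W'$ is $p'=p\mathbf 1_{|x|\le r}+\PP(|W|>r)\phi$, so \eqref{chi} gives $\int(p'-\phi)^2/\phi\le C\epsilon^2$. The last integral dominates the relative entropy of $W'$ with respect to $\gamma$. Pinsker's inequality and Talagrand's inequality $\mathcal W_2^2(\cdot,\gamma)\le2\KL(\cdot\,|\,\gamma)$ complete the proof.
\end{proof}

\subsection{Mixed third moments}\label{s32}

Let $\nu$ be centered and satisfy Assumption~\ref{Ass} (i). We call a random vector $Y$ in $\R^d$ \emph{dominated} if $\E\,\mathsf p(Y)^q\le4^q\int\mathsf p^q\dif\nu$ for every seminorm $\mathsf p$ and every $q\ge1$. The next lemma is essentially due to \citet{ABY} and \citet{HT}. A proof is given in Appendix~\ref{App}.

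\begin{lemma}\label{matrix}
Let $Y$ be dominated, and let $A_1,\dots,A_d$ be real $m\times m$ matrices with $\sum_iA_iA_i^\top\preceq v^2I_m$ and $\sum_iA_i^\top A_i\preceq v^2I_m$. Then, for $q\ge1$,
\[
 \Big(\E\Big\|\sum_iY_iA_i\Big\|_{\op}^q\Big)^{1/q}\le C(q+\log m)v .
\]
In particular, $\|u\cdot Y\|_q\le Cq|u|$ for $u\in\CC^d$, and $\|Y\|_q\le Cq\sqrt d$.
\end{lemma}

\begin{proposition}\label{third}
Let $Y,Y',Y''$ be dominated random vectors with an arbitrary joint distribution. Then
\[
 \|\E[Y\otimes Y'\otimes Y'']\|_{\HS}\le C\sqrt d\,\log(2d).
\]
\end{proposition}

When $Y=Y'=Y''\sim\nu$, one gets such a bound by applying the Poincar\'e inequality to quadratic forms, as in \citet{Eldan}. For coupled vectors that argument would require a Poincar\'e inequality for a pair. We use instead a reweighting of the kind familiar from noncommutative Khintchine inequalities \citep{LPP}.

\begin{proof}
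Denote the left side by $t$, and assume $t>0$. Put $A_i=\E[Y_i\,Y'Y''^\top]$. Then
\[
 t^2=\sum_i\|A_i\|_{\HS}^2=\E\Big[Y'^\top\Big(\sum_iY_iA_i\Big)Y''\Big].
\]
Define
\[
 D_1=I_d+\frac d{t^2}\sum_iA_iA_i^\top,\qquad D_2=I_d+\frac d{t^2}\sum_iA_i^\top A_i,\qquad B_i=D_1^{-1/2}A_iD_2^{-1/2}.
\]
Both $D_1$ and $D_2$ have trace $2d$. Since $D_2\succeq I_d$, we have $\sum_iB_iB_i^\top\preceq(t^2/d)I_d$, and likewise $\sum_iB_i^\top B_i\preceq(t^2/d)I_d$. Expanding in an eigenbasis of $D_1$ and using Minkowski's inequality in $L^2$, we get $\|D_1^{1/2}Y'\|_4^2\le C\tr D_1$. The same holds for $D_2$ and $Y''$. By H\"older's inequality and Lemma~\ref{matrix},
\[
 t^2\le\|D_1^{1/2}Y'\|_4\,\|D_2^{1/2}Y''\|_4\Big(\E\Big\|\sum_iY_iB_i\Big\|_{\op}^2\Big)^{1/2}\le Cd\,\log(2d)\,\frac t{\sqrt d}.\qedhere
\]
\end{proof}

\subsection{Estimates for the block sums}\label{s33}

For the rest of this section, Assumption~\ref{Ass} holds and $\e\le c$. Put $N=\lfloor n/\ell\rfloor$. Then $N\ge n/(2\ell)$, and $N/(\kappa d)$ exceeds any prescribed constant if $c$ is small. Set $n_j=j\ell$ for $0\le j<N$ and $n_N=n$, and define
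\[
 Y_j=\frac1\ell\sum_{k=n_{j-1}}^{n_j-1}g(X_k),\qquad S=\sum_{j=1}^NY_j=\frac{S_n}\ell,\qquad V=\Cov(S).
\]
Every block has length between $\ell$ and $2\ell$, and $W_n=V^{-1/2}S$.

\textbf{Construction of a $1$-dependent sequence.} We use a variant of the coupling of \citet{Berbee}. Let $\Gamma_j$ be the distribution of $(X_{n_{j-1}},X_{n_j})$, and let $q_j\in[0,1]$ be the density of $\Gamma_j\wedge(\pi\otimes\pi)$ with respect to $\pi\otimes\pi$. Its integral is at least $1-n^{-5}$. Draw $\wt X_0,\dots,\wt X_N$ independently from $\pi$. Given these, and independently for each $j$, define $\wt Y_j$ as follows. With probability $q_j(\wt X_{j-1},\wt X_j)$, draw it from the conditional distribution of $Y_j$ given that $(X_{n_{j-1}},X_{n_j})$ equals $(\wt X_{j-1},\wt X_j)$. Otherwise put $\wt Y_j=0$. Let $\wt S=\sum_j\wt Y_j$ and $\wt V=\Cov(\wt S)$.

The sequence $(\wt Y_j)$ is $1$-dependent. Outside the origin, the distribution of $\wt Y_j$ is bounded above by that of $Y_j$. By Minkowski's inequality, $Y_j$, $\wt Y_j$ and $\wt Y_j-\E\wt Y_j$ are all dominated.

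The triples $(X_{n_{j-1}},Y_j,X_{n_j})$ and $(\wt X_{j-1},\wt Y_j,\wt X_j)$ are within $n^{-5}$ in total variation, and their first and last components have distribution $\pi$. By the Markov property, we can couple them successively so that
\begin{equation}\label{equal}
 \PP(S\ne\wt S)\le Nn^{-5}\le N^{-4}.
\end{equation}
For a unit vector $u$, both $\|u\cdot S\|_4$ and $\|u\cdot\wt S\|_4$ are at most $CN$. H\"older's inequality on the event in \eqref{equal} gives
\begin{equation}\label{close}
 \|S-\wt S\|_2\le C\sqrt d,\qquad|\E\wt S|\le C,\qquad\|V-\wt V\|_{\op}\le C .
\end{equation}
We now study $\wt L(z)=\E e^{z\cdot\wt S}$, first for imaginary arguments and then near the origin.

\begin{lemma}\label{Cramer}
For $\theta\in\R^d$ with $|\theta|^2\ge1/n$,
\[
 |\wt L(\ii\theta)|\le\exp\Big\{-\frac N{8\kappa}(|\theta|^2\wedge1)\Big\}.
\]
Moreover, $V\succeq\frac N{6\kappa}I_d$.
\end{lemma}

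\begin{proof}
Put $\delta=\kappa^{-1}(|\theta|^2\wedge1)\ge1/(\kappa n)$. Let $T$ be the integral operator, with respect to $\pi$, whose kernel is $\E[e^{\ii\theta\cdot\wt Y_1}\mid\wt X_0=x,\wt X_1=x']$. The kernel is bounded by one, so $\|T\|_{L^1\to L^\infty}\le1$. Assumption~\ref{Ass} (iii) gives
\[
 \|T\|_{L^\infty\to L^1}\le1-\delta+n^{-3}+2n^{-5}\le1-\delta/2 .
\]
By the Riesz--Thorin theorem, $\|T\|_{L^2\to L^2}^2\le1-\delta/2$. The first $N-1$ blocks have the same operator, so $|\wt L(\ii\theta)|^2\le(1-\delta/2)^{N-1}\le e^{-\delta N/4}$.

If $|\theta|^2=\kappa/N$, then $\theta^\top\wt V\theta\ge1-|\wt L(\ii\theta)|^2\ge1-e^{-1/4}>1/5$. The second assertion now follows from \eqref{close}, because $N/\kappa$ is large.
\end{proof}

\begin{lemma}\label{cumulants}
There is an absolute constant $c_0\in(0,1]$ such that $\wt L=e^\Lambda$ on $\{|z|<c_0\}$, where $\Lambda$ is holomorphic, $\Lambda(0)=0$ and $|\Lambda|\le N$. Let $\Lambda_k$ be the homogeneous part of $\Lambda$ of degree $k$. For every real $d\times d$ matrix $B$ with $\|B\|_{\op}\le\rho$,
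\begin{equation}\label{sphere}
 \|\Lambda_k\circ B\|_{\mathbb S}\le N(C\rho)^k\,\frac{\log(2d)}d,\qquad k\ge3 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: absence of zeros.} We argue as in \citet{Heinrich}. Let $\xi_j=e^{z\cdot\wt Y_j}-1$. By Lemma~\ref{matrix} and the exponential series, $\|\xi_j\|_2\le1/8$ for $|z|<c_0$ if $c_0$ is small. Separating odd and even indices and using the Cauchy--Schwarz inequality, we see that a product of $m$ distinct $\xi_j$ has $L^1$ norm at most $8^{-m}$.

Put $L_j=\E\prod_{i\le j}(1+\xi_i)$ and $L_0=L_{-1}=1$. Expand the product, and sort the terms by the length $m$ of the run of consecutive factors $\xi_i$ that ends at $j$. By $1$-dependence,
\[
 L_j=L_{j-1}+\sum_{m=1}^j\E[\xi_{j-m+1}\cdots\xi_j]\,L_{j-m-1}.
\]
Induction on $j$ gives $|L_j/L_{j-1}-1|\le\sum_{m\ge1}8^{-m}2^m\le1/2$. We take $\Lambda=\sum_j\log(L_j/L_{j-1})$, with the principal logarithm.

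\textbf{Step 2: proof of \eqref{sphere}.} Let $\mathcal K_k$ be the $k$-th cumulant tensor of $\wt S$, and let $\zeta\sim\gc$. Monomials are orthogonal in $L^2(\gc)$, and $\E|\zeta^{\mathbf m}|^2=\mathbf m!$ for a multi-index $\mathbf m$. Hence $\E|\Lambda_k(B\zeta)|^2\le\rho^{2k}\|\mathcal K_k\|_{\HS}^2/k!$. Since $\E|\zeta|^{2k}=d(d+1)\cdots(d+k-1)\ge d^k$, we get
\begin{equation}\label{toHS}
 \|\Lambda_k\circ B\|_{\mathbb S}\le\rho^kd^{-k/2}\|\mathcal K_k\|_{\HS}.
\end{equation}
The tensor $\mathcal K_k$ is the sum of the joint cumulants of $(\wt Y_{j_1},\dots,\wt Y_{j_k})$. Such a cumulant vanishes unless all indices are within $k-1$ of $j_1$, which leaves at most $N(2k)^k$ terms. For $k=3$ each term is a central moment, and Proposition~\ref{third} and \eqref{toHS} give \eqref{sphere}.

Let $k\ge4$, and let primes denote an independent copy of the sequence $(\wt Y_j)$. Lemma~\ref{matrix}, applied conditionally, gives $\|\wt Y_j\cdot\wt Y_j'\|_k\le Ck^2\sqrt d$. For $m\le k$, H\"older's inequality then yields
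\[
 \|\E[\wt Y_{j_1}\otimes\dots\otimes\wt Y_{j_m}]\|_{\HS}^2=\E\prod_{i=1}^m\wt Y_{j_i}\cdot\wt Y'_{j_i}\le(Ck^2\sqrt d)^m .
\]
A joint cumulant is a linear combination of tensor products of such moments, indexed by the partitions of $\{1,\dots,k\}$. The absolute values of the coefficients sum to at most $k^k$. Thus $\|\mathcal K_k\|_{\HS}\le N(Ck^3d^{1/4})^k$, and \eqref{toHS} becomes
\[
 \|\Lambda_k\circ B\|_{\mathbb S}\le N(C\rho)^k\,\frac{k^{12}}d\,\big(k^3d^{-1/4}\big)^{k-4}.
\]
If $k\le\log d$, then $k^3d^{-1/4}\le C$, and \eqref{sphere} follows. If $k>\log d$, Cauchy's estimate gives $\|\Lambda_k\circ B\|_{\mathbb S}\le N(\rho/c_0)^k\le N(e\rho/c_0)^k/d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s34}

\begin{proof}
The lower bound on $\Cov(S_n)=\ell^2V$ follows from Lemma~\ref{Cramer}. Fix $K\ge1$. In this proof constants may depend on $K$. We may assume that $\e$ is small in terms of $K$, since otherwise \eqref{coupling} is trivial, and \eqref{mainbound} uses only $K=1$. With $Z\sim\gamma$ independent of everything else, set
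\[
 W=V^{-1/2}\wt S+\varsigma Z,\qquad\varsigma=n^{-K-1},\qquad\rho=\sqrt{6\kappa/N},\qquad r^2=2C_1d\log n .
\]
Then $\|V^{-1/2}\|_{\op}\le\rho$, $\varsigma^2\le1/n\le\rho^2$ and $\rho r\le C\e$. For a constant $H\ge4$ to be chosen below, let
\[
 \Omega=\{z\in\CC^d:|V^{-1/2}z|<H\rho r\}\supset\{|z|\le2r\}.
\]
We may assume that $H\rho r\le c_0/2$. On $\Omega$, the Laplace transform $L$ of $W$ has the form required in Theorem~\ref{criterion}, with
\[
 R(z)=\Lambda(V^{-1/2}z)+(\varsigma^2-1)\,z\cdot z/2 .
\]
We verify \eqref{H1}--\eqref{H3} with $\epsilon=C\e$. The condition on $r$ holds because $\e\ge n^{-1/2}$. By \eqref{close},
\begin{equation}\label{low}
 |\nabla R(0)|\le C\rho,\qquad\|\nabla^2R(0)\|_{\op}\le C\rho^2 .
\end{equation}

\textit{Condition \eqref{H1}.} By \eqref{low}, the terms of $R$ of degrees one and two contribute at most $C(\rho+\rho^2\sqrt d)\le C\e$ to the square root of the integral. Let $Q$ be a homogeneous holomorphic polynomial of degree $k\ge3$. Orthogonality of monomials gives $\int|\nabla Q|^2\dif\gc=k\int|Q|^2\dif\gc$, that is, $\|\nabla Q\|_{\mathbb S}^2=k(d+k-1)\|Q\|_{\mathbb S}^2$. Integrating in polar coordinates,
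\[
 \int_{|z|\le r}\big(|Q|^2+|\nabla Q|^2\big)\dif\gc\le r^{2k-6}\|Q\|_{\mathbb S}^2\int\big(|z|^6+k^2d|z|^4\big)\dif\gc\le Ck^2d^3r^{2k-6}\|Q\|_{\mathbb S}^2 .
\]
By \eqref{sphere}, the terms of degree at least three therefore contribute at most
\[
 CN\rho^3\sqrt d\,\log(2d)\sum_{k\ge3}k(C\rho r)^{k-3}\le C\kappa^{3/2}\sqrt{d/N}\,\log(2d)\le C\e .
\]

\textit{Condition \eqref{H2}.} Since $|\Lambda|\le N$, Cauchy's estimates show that the third derivatives of $\Lambda$ along unit vectors are bounded by $CN$ on $\{|z|\le c_0/2\}$. Hence, on $\Omega$,
\[
 \|\nabla^2R\|_{\op}\le C\rho^2+CN\rho^2\cdot H\rho r\le CH\e .
\]

\textit{Condition \eqref{H3}.} Let $z=a+\ii b\notin\Omega$ with $|a|\le r$, so that $|V^{-1/2}b|\ge(H-1)\rho r$. Consider the holomorphic function
\[
 F(w)=\wt L\big(V^{-1/2}(wa+\ii b)\big),\qquad|w|\le2,\quad\operatorname{Re}w\ge0 .
\]
Inequality \eqref{realL}, whose proof used only \eqref{H1} and \eqref{H2}, gives $|F(w)|\le L(a\operatorname{Re}w)\le e^{5r^2}$. On the diameter $\operatorname{Re}w=0$, we have $F(w)=\wt L(\ii\theta)$ with $|\theta|\ge(H-3)\rho r$. As $n^{-1/2}\le(H-3)\rho r\le1$, Lemma~\ref{Cramer} gives $|F(w)|\le\exp\{-\frac34(H-3)^2r^2\}$ there. Let $\omega>0$ be the harmonic measure of the diameter seen from the point $1$. By subharmonicity of $\log|F|$,
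\[
 |F(1)|\le\exp\{5r^2-\tfrac34\omega(H-3)^2r^2\}.
\]
Now $|L(z)|^2=|F(1)|^2e^{\varsigma^2(|a|^2-|b|^2)}$, and
\[
 \int_{|a|\le r}e^{\varsigma^2(|a|^2-|b|^2)}\lambda(\dif z)\le e^{2r^2}\int e^{-|a|^2-\varsigma^2|b|^2}\lambda(\dif z)=e^{2r^2}\varsigma^{-d}\le e^{(K+3)r^2}.
\]
The integral in \eqref{H3} is thus at most $\exp\{(K+13-\frac32\omega(H-3)^2)r^2\}$. Choosing $H$ large in terms of $K$ makes this smaller than $e^{-r^2}\le\e^2$.

\textit{Conclusion.} By Theorem~\ref{criterion}, $W$ is within $C\e$ of $\gamma$ in total variation and in $\mathcal W_2$. From \eqref{close} we have $\|W_n-W\|_2\le(C\rho+\varsigma)\sqrt d\le C\e$, which gives the Wasserstein bound. From \eqref{equal} and Markov's inequality,
\[
 \PP(|W_n-W|>n^{-K})\le N^{-4}+d/n^2\le C\e .
\]
Gluing this coupling to a maximal coupling of $W$ and $\gamma$ proves \eqref{coupling}. Finally, the $\delta$-neighborhood of the boundary of a convex set has Gaussian measure at most $Cd^{1/4}\delta$ \citep{Ball,Bentkus}. So \eqref{coupling} with $K=1$ yields $\mathcal D(W_n,\gamma)\le C\e+Cd^{1/4}/n\le C\e$.
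\end{proof}

\section{Reversible chains and Proof of Theorem \ref{Langevin}}\label{S4}

\subsection{Proof of Proposition \ref{rev}}

The loss of $L^2$ norm in one step controls only the distance to the constants. To control the constant part as well, we follow a cross term, as in the hypocoercivity method of \citet{DMS}.

\begin{proof}
Norms and inner products are taken with respect to $\pi$. Fix $\theta\ne0$, and put
\[
 \tau=|\theta|/\ell,\qquad\varphi=\theta\cdot g/|\theta|,\qquad M=e^{\ii\tau\varphi}.
\]
Define $v_0=h$ and $v_{k+1}=MPv_k$. Then $|v_k|\le1$, and the expectation in (iii) equals $\pi(fv_\ell)$. Let $\delta=1-\|v_\ell\|_2^2+4\beta_P(\ell)$. Since $|\pi(fv_\ell)|\le1-\delta/2+2n^{-5}$, it suffices to prove that
\begin{equation}\label{goal}
 \delta\ge cs^2\min\Big\{1,\frac{|\theta|^2}{1+\ell\Delta}\Big\}.
\end{equation}
We may assume that $\delta/s^2$ is smaller than any given absolute constant.

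Write $v_k=c_k+w_k$ with $c_k=\pi(v_k)$. By reversibility,
\[
 e_k:=\|v_k\|_2^2-\|v_{k+1}\|_2^2=\langle v_k,(I-P^2)v_k\rangle .
\]
The spectral theorem gives $I-P^{2\ell}\preceq\ell(I-P^2)$, and the bound $|v_k|\le1$ gives $\|P^\ell w_k\|_2^2\le4\beta_P(\ell)$. Hence $\|w_k\|_2^2\le\ell e_k+4\beta_P(\ell)$. Consequently,
\begin{equation}\label{energy}
 \sum_{k<\ell}e_k\le\delta,\qquad\sum_{k<\ell}\|w_k\|_2^2\le\ell\delta,\qquad|c_k|^2\ge1-\delta-\|w_k\|_2^2\quad(k\le\ell).
\end{equation}
Let $c_2\le1$ be a small absolute constant.

\textit{Case 1: $\tau^2\ge c_2s$.} By \eqref{energy}, some $k\le\ell-2$ satisfies $\|w_k\|_2^2+\|w_{k+1}\|_2^2\le3\delta$, and then $|c_k|^2\ge1/2$. The identity $c_kM-c_{k+1}=w_{k+1}-MPw_k$ shows that $\Var_\pi(M)\le12\delta$. On the other hand, $\Var_\pi(M)=1-|\widehat\nu(\theta/\ell)|^2\ge c_2s^2$. This proves \eqref{goal}.

\textit{Case 2: $\tau^2<c_2s$.} Let $\psi=\varphi+P\varphi$. Then $\pi(\psi)=0$, and $\|\psi\|_4\le2\|\varphi\|_4\le C$ by Lemma~\ref{matrix}. Letting $t\to0$ in the hypothesis on $\widehat\nu$ gives $\pi(\varphi^2)\ge s$, so $\pi(\psi\varphi)\ge s$ by the sign condition. For small $c_2$,
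\[
 \operatorname{Im}\pi(\psi M)\ge\tau s-C\tau^3\ge\tau s/2 .
\]
Put $b_k=\pi(\psi v_k)$, so that $|b_k|\le C\|w_k\|_2$. By reversibility,
\[
 b_{k+1}-b_k=c_k\,\pi(\psi M)+\pi\big(\psi(M-1)Pw_k\big)-\pi\big(\varphi(I-P^2)v_k\big).
\]
The second term has modulus at most $C\tau\|w_k\|_2$. The third has modulus at most $\sqrt{\Delta e_k}$, because
\[
 \langle\varphi,(I-P^2)\varphi\rangle\le2\langle\varphi,(I-P)\varphi\rangle=\E|\varphi(X_1)-\varphi(X_0)|^2\le\Delta .
\]
Moreover, $|c_{k+1}-c_k|\le\pi(|M-1|)\le\tau$ and $|c_k|^2\ge1/2-\|w_k\|_2$. The cross term $J_k=\operatorname{Im}(\overline{c_k}\,b_k)$ therefore satisfies
\[
 J_{k+1}-J_k\ge\tau s/4-C\tau\big(\|w_k\|_2+\|w_{k+1}\|_2\big)-\sqrt{\Delta e_k}.
\]
By \eqref{energy}, there are $k_1\in[0,\ell/3)$ and $k_2\in[2\ell/3,\ell)$ with $\|w_{k_i}\|_2^2\le6\delta$. Summing over $k_1\le k<k_2$ and using the Cauchy--Schwarz inequality, we obtain
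\[
 C\sqrt\delta\ge J_{k_2}-J_{k_1}\ge|\theta|s/12-C|\theta|\sqrt\delta-\sqrt{\ell\Delta\delta}.
\]
Since $\sqrt\delta/s$ is small, \eqref{goal} follows.
\end{proof}

\subsection{The mixing time of MALA}

We take $U$ as in Theorem~\ref{Langevin} (a). Integration by parts gives $\pi(\nabla U)=0$ and $\pi(\nabla U\nabla U^\top)=\pi(\nabla^2U)\preceq\beta I_d$. It also gives $\pi(e^{\ii t\cdot x}\,t\cdot\nabla U)=\ii|t|^2\widehat\pi(t)$. By the Cauchy--Schwarz inequality, $|t|^2|\widehat\pi(t)|^2\le\beta(1-|\widehat\pi(t)|^2)$, which is the inequality of \citet{Zhang}:
\begin{equation}\label{char}
 1-|\widehat\pi(t)|^2\ge\frac{|t|^2}{\beta+|t|^2}.
\end{equation}
The log-Sobolev inequality implies a Poincar\'e inequality with constant $1/\alpha$. Together with \eqref{char}, this shows that $\beta^{-1}I_d\preceq\Cov(X_0)\preceq\alpha^{-1}I_d$. In particular $\alpha\le\beta$.

In both cases of Theorem~\ref{Langevin}, we put
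\begin{equation}\label{ell}
 \ell=\Big\lceil\frac{30\log n}{\alpha\eta}\Big\rceil .
\end{equation}
The condition $\e\le c$ ensures that $\ell\le n$ and $d/(\alpha\eta)\le n$.

\begin{lemma}\label{MALAmix}
In case (a), $\beta_P(\ell)\le n^{-5}$.
\end{lemma}

Mixing bounds of order $\sqrt d$ for MALA are known from warm starts \citep{Chewi,WSC,CG}. Here we need to start from a typical point. We follow \citet{Chewi} in comparing the proposal with the diffusion by Girsanov's theorem, but we use the comparison to contract entropy.

\begin{proof}
Let $Q$ be the time-$\eta$ kernel of \eqref{SDE}, and let $(\mathsf X_t)$ be stationary. Write $\Gamma_Q(\dif x,\dif y)=\pi(\dif x)Q(x,\dif y)$, and similarly for other kernels.

\textbf{Step 1: comparison with the diffusion.} By reversibility, the vector $\widehat B_t$ defined by $\mathsf X_0-\mathsf X_t+\int_0^t\nabla U(\mathsf X_u)\dif u=\sqrt2\widehat B_t$ has the same distribution as $B_t$. Subtraction gives the identity $\mathsf X_t-\mathsf X_0=(B_t-\widehat B_t)/\sqrt2$ of \citet{LZ}. Hence, for $0\le4\vartheta t<1$,
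\begin{equation}\label{increment}
 \E e^{\vartheta|\mathsf X_t-\mathsf X_0|^2}\le\E e^{2\vartheta|B_t|^2}=(1-4\vartheta t)^{-d/2}.
\end{equation}
Let $M_t=2^{-1/2}\int_0^t(\nabla U(\mathsf X_u)-\nabla U(\mathsf X_0))\cdot\dif B_u$. Its bracket satisfies
\[
 \langle M\rangle_\eta\le\frac{\beta^2}2\int_0^\eta|\mathsf X_t-\mathsf X_0|^2\dif t,
\]
so Novikov's condition holds by \eqref{increment} and Jensen's inequality. By Girsanov's theorem, the density of $\pi(\dif x)q(x,y)\dif y$ with respect to $\Gamma_Q$ is
\[
 w(x,y)=\E\big[e^{M_\eta-\langle M\rangle_\eta/2}\mid\mathsf X_0=x,\ \mathsf X_\eta=y\big].
\]
Take $m=12\log n$, so that $6m^2\beta^2\eta^2d\le1/2$. Use Jensen's inequality, the Cauchy--Schwarz inequality with the exponential supermartingale of $-2mM$, and then \eqref{increment}. This gives
\[
 \Gamma_Q(w^{-m})\le\big(\E e^{3m^2\langle M\rangle_\eta}\big)^{1/2}\le(1-6m^2\beta^2\eta^2)^{-d/4}\le2 .
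\]
The symmetric set $G=\{(x,y):w(x,y)\wedge w(y,x)\ge1/2\}$ therefore satisfies $\delta:=\Gamma_Q(G^c)\le4\cdot2^{-m}\le4n^{-8}$. As $\Gamma_Q$ is symmetric, the accepted moves of MALA have density $w(x,y)\wedge w(y,x)$ with respect to $\Gamma_Q$. Thus
\[
 \Gamma':=\Gamma_P-\tfrac12\mathbf 1_G\,\Gamma_Q\ge0 .
\]

\textbf{Step 2: removing the exceptional set.} Both marginals of $\Gamma'$ equal $\frac12\chi\pi$, where $\chi\ge1$ and $\pi(\chi)=1+\delta$. Divide $\Gamma'$ by $\chi(x)\vee\chi(y)$. This removes mass at most $\delta$, and leaves a symmetric measure with marginals at most $\pi/2$. Adding mass on the diagonal, we obtain $\frac12\Gamma_{P'}$ for a $\pi$-reversible kernel $P'$. The kernel $\bar P=(Q+P')/2$ satisfies $\|\Gamma_P-\Gamma_{\bar P}\|_{\TV}\le\delta$. Since both kernels preserve $\pi$,
\[
 \beta_P(\ell)\le\beta_{\bar P}(\ell)+\ell\delta\le\beta_{\bar P}(\ell)+4n^{-7}.
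\]

\textbf{Step 3: entropy contraction.} Given $\mathsf X_0=x$, the process $\mathsf X_t-(1-t/\eta)(x-m_\pi)$ starts at $m_\pi$, ends at $\mathsf X_\eta$, and has drift $(x-m_\pi)/\eta-\nabla U(\mathsf X_t)$. Compare it with $m_\pi+\sqrt2B_t$ by Girsanov's theorem. Since $\mu=\pi$ minimizes $\int\KL(Q(x,\cdot)\,|\,\mu)\pi(\dif x)$, we get
\[
 \int\KL(Q(x,\cdot)\,|\,\pi)\,\pi(\dif x)\le\frac14\int_0^\eta\E\Big|\frac{\mathsf X_0-m_\pi}\eta-\nabla U(\mathsf X_t)\Big|^2\dif t\le\frac d{2\alpha\eta}+\frac{\beta\eta d}2\le n .
\]
Realize $\bar P$ by tossing a fair coin at each step, and let $J$ be the number of $Q$-steps among the first $\ell$. Condition on the coins. After the first $Q$-step, the relative entropy with respect to $\pi$, averaged over the starting point, is at most $n$ by convexity. Each later $Q$-step contracts it by the factor $e^{-2\alpha\eta}$, by the log-Sobolev inequality \citep{BGL}. The $P'$-steps do not increase it. Pinsker's inequality, with the trivial bound when $J=0$, gives
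\[
 \beta_{\bar P}(\ell)\le\sqrt n\,\E e^{-\alpha\eta(J-1)}\le e\sqrt n\,e^{-\alpha\eta\ell/4}\le en^{-7}.
\]
Since $e+4\le n^2$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{Langevin}}

\begin{proof}
Scaling $g$ does not change $W_n$. By Theorem~\ref{main}, it suffices to verify Assumption~\ref{Ass} for a multiple of $g$, with $\ell$ as in \eqref{ell} and $\kappa=C(\beta/\alpha)^2\log n$.

(a) Take $g(x)=\sqrt\alpha\,(x-m_\pi)$. Then (i) holds, and (ii) is Lemma~\ref{MALAmix}. A MALA increment is either zero or the proposed increment, so
\[
 \Cov(X_1-X_0)\preceq(\eta^2\beta+2\eta)I_d\preceq3\eta I_d .
\]
Hence $\Cov(X_0,X_1)\succeq(\beta^{-1}-3\eta/2)I_d\succeq0$. By \eqref{char}, Proposition~\ref{rev} applies with $s=\alpha/(2\beta)$ and $\Delta=3\alpha\eta$. It gives (iii) with the stated $\kappa$.

(b) The map $x\mapsto x-\eta\nabla U(x)$ is $(1-\alpha\eta)$-Lipschitz. A step of \eqref{ULA} therefore changes a Poincar\'e constant $\mathsf c$ into at most $(1-\alpha\eta)^2\mathsf c+2\eta$. So $\pi_\eta$ has Poincar\'e constant at most $2/\alpha$, and (i) holds for $g(x)=\sqrt{\alpha/2}\,(x-\E X_0)$. As in \citet{SSW}, couple two chains synchronously for $\ell-1$ steps and compare the final Gaussian steps. With $X_0'$ an independent copy of $X_0$, this gives
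\[
 \beta_P(\ell)\le\frac{e^{-\alpha\eta\ell}\,\E|X_0-X_0'|}{2\sqrt\eta}\le e^{-\alpha\eta\ell}\sqrt{\frac d{\alpha\eta}}\le n^{-5}.
\]

ULA need not be reversible, so we check (iii) directly. Let $u=\theta/|\theta|$ and $a_k=(k\wedge(\ell-k))/\ell$, and consider the translation of the path $(X_k)_{k\le\ell}$ in the direction $(a_ku)_{k\le\ell}$. It fixes both endpoints. The derivative of the negative log-density of the path in this direction is
\[
 \mathcal N=\frac1{\sqrt{2\eta}}\sum_{k=0}^{\ell-1}\xi_{k+1}\cdot\big((a_{k+1}-a_k)u+\eta a_k\nabla^2U(X_k)u\big).
\]
The summands are martingale differences and $1/\ell\le\beta\eta$, so $\E\mathcal N^2\le2\ell\eta\beta^2$.

Put $\Psi=e^{\ii\theta\cdot S_\ell/\ell}$ and $\Psi_0=\E[\Psi\mid X_0,X_\ell]$. The derivative of $\Psi$ in the same direction is $\ii\vartheta\Psi$, where $\vartheta=\sqrt{\alpha/2}\,|\theta|\,\ell^{-1}\sum_ka_k$ satisfies $\vartheta^2\ge\alpha|\theta|^2/50$. Integration by parts in $X_1,\dots,X_{\ell-1}$ gives
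\[
 \ii\vartheta\Psi_0=\E[(\Psi-\Psi_0)\mathcal N\mid X_0,X_\ell].
\]
With $y=\E|\Psi_0|$, it follows that $\vartheta^2y^2\le2\ell\eta\beta^2(1-y^2)$. Hence
\[
 1-y\ge\frac14\min\Big\{1,\frac{\alpha|\theta|^2}{100\,\ell\eta\beta^2}\Big\}.
\]
The left side of (iii) is at most $y$. So (iii) holds with $\kappa=400\,\ell\eta\beta^2/\alpha\le C(\beta/\alpha)^2\log n$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{matrix}}\label{App}

We follow the symmetrization argument of \citet{HT}. By domination, we may assume that $Y\sim\nu$. The Poincar\'e inequality implies that $\nu$ has finite moments of all orders. Replacing $A_i$ by $\left(\begin{smallmatrix}0&A_i\\A_i^\top&0\end{smallmatrix}\right)$, we may also assume that the matrices are symmetric of size $2m$, with $\sum_iA_i^2\preceq v^2I_{2m}$.

Let $Y'$ be an independent copy of $Y$, and put $F=\sum_i(Y_i-Y_i')A_i$. Let $k$ be odd, so that $\E F^k=0$. The Poincar\'e inequality for $\nu\otimes\nu$, applied to each entry of $F^k$, gives
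\[
 \E\tr F^{2k}\le2\sum_i\E\Big\|\sum_{j=0}^{k-1}F^jA_iF^{k-1-j}\Big\|_{\HS}^2 .
\]
For real $x,y$ we have $(\sum_{j=0}^{k-1}x^jy^{k-1-j})^2\le k^2(x^{2k-2}+y^{2k-2})/2$. Using this in an eigenbasis of $F$, and then H\"older's inequality, we obtain
\[
 \E\tr F^{2k}\le2k^2v^2\,\E\tr F^{2k-2}\le2k^2v^2(2m)^{1/k}\big(\E\tr F^{2k}\big)^{1-1/k}.
\]
Thus $(\E\|F\|_{\op}^{2k})^{1/(2k)}\le\sqrt2\,kv\,(2m)^{1/(2k)}$. Take for $k$ the smallest odd integer that is at least $q+\log(2m)$, and remove $Y'$ by Jensen's inequality. This proves the first assertion.

The bound on $\|u\cdot Y\|_q$ is the case $m=1$, applied to the real and imaginary parts of $u$. The bound on $\|Y\|_q$ follows from $\|Y\|_q^2\le\sum_i\|Y_i\|_q^2$ for $q\ge2$. \qed

\end{document}
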